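\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{restated}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\upor}{\overline{por}}
\DeclareMathOperator{\lpor}{\underline{por}}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Fractal percolation and porosity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 28A80, 60D05}
\keywords{fractal percolation, porosity, first moment method}

\begin{abstract}
We give a short proof of the theorems of Chen, Ojala, Rossi and Suomala on the dimension of the points of a fractal percolation set with upper porosity below $\frac12-\eps$ or lower porosity above $\eps$. All four dimension bounds come from one local event, in which a single cube is deleted. The upper bounds follow from a first moment count. In the lower bounds, the geometry reduces to the fact that the radius of the largest hole in $B(x,r)$ is a nondecreasing $\frac12$-Lipschitz function of $r$.
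\end{abstract}

\maketitle

\section{Introduction}

For $x\in K\subset\R^d$ and $r>0$, let $\por(K,x,r)$ be the supremum of those $\varrho\ge0$ for which $B(x,r)\setminus K$ contains a ball of radius $\varrho r$. Balls are closed, and $\sup\varnothing=0$. Letting the scale shrink gives the upper and lower porosities
\[
\upor(K,x)=\limsup_{r\to0}\por(K,x,r),\qquad
\lpor(K,x)=\liminf_{r\to0}\por(K,x,r),
\]
which take values in $[0,\frac12]$.

We consider these quantities for \emph{fractal percolation}. Fix integers $d\ge1$, $M\ge2$ and a number $p$ with $M^{-d}<p<1$. Cut $[0,1]^d$ into $M^d$ equal closed cubes, retain each independently with probability $p$, and repeat independently inside every retained cube. If $E_n$ is what remains after $n$ steps, the limit set is $E=\bigcap_nE_n$. The event $E\ne\varnothing$, called \emph{non-extinction}, has positive probability. On it, $E$ almost surely (a.s.) has Hausdorff dimension $s$, where $M^s=pM^d$; see \cite{KP,Hawkes}.

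J\"arvenp\"a\"a, J\"arvenp\"a\"a and Mauldin \cite{JJM} conjectured that a typical point of $E$ has lower porosity $0$ and upper porosity $\frac12$. Berlinkov and J\"arvenp\"a\"a \cite{BJ} deduced this from a law of large numbers for mean porosities. Chen, Ojala, Rossi and Suomala \cite{CORS} obtained it in a stronger form, by bounding the dimension of the atypical points from both sides. The survey \cite{KT} describes the surrounding theory. The purpose of this note is to give a simpler proof of the main results of \cite{CORS}, which we group as follows.

\begin{theorem}\label{thm:inf}
A.s.\ on non-extinction, $\inf_{x\in E}\upor(E,x)$ equals a constant $c=c(d,M,p)>0$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Given $\eps>0$, one can find $\delta=\delta(d,M,p,\eps)>0$ so that a.s.
\[
\dimh\{x\in E:\upor(E,x)<\tfrac12-\eps\ \text{ or }\ \lpor(E,x)>\eps\}<s-\delta .
\]
\end{theorem}

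\begin{theorem}\label{thm:lower}
Given $0<t<s$, one can find $\eps_0=\eps_0(d,M,p,t)>0$ so that a.s.\ on non-extinction
\[
\dimh\{x\in E:\eps_0\le\lpor(E,x)\le\upor(E,x)\le\tfrac12-\eps_0\}\ge t .
\]
\end{theorem}

\begin{theorem}\label{thm:const}
Let $0\le\alpha\le\frac12$. The Hausdorff dimensions of $\{x\in E:\upor(E,x)\le\alpha\}$ and $\{x\in E:\lpor(E,x)\ge\alpha\}$ are a.s.\ constant on non-extinction.
\end{theorem}

Theorems \ref{thm:inf} and \ref{thm:const} are Theorems 1 and 6 of \cite{CORS}, and Theorem \ref{thm:upper} combines Theorems 2 and 3 there. Theorems 4 and 5 of \cite{CORS} say that for all small $\eps$, each of the sets $\{\upor\le\frac12-\eps\}$ and $\{\lpor>\eps\}$ has dimension greater than some $\delta>0$. Both follow from Theorem \ref{thm:lower} with $t=s/2$, $\delta=s/4$ and $\eps<\eps_0$. Theorem \ref{thm:lower} says a little more, since it concerns the intersection of the two sets.

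The proof in \cite{CORS} conditions on non-extinction and passes to the tree of cubes with infinite lines of descent. Five auxiliary Galton--Watson processes are then built, one for each of the first five theorems, and the four dimension bounds are read from Hawkes' formula \cite{Hawkes}. To keep the upper porosity away from $\frac12$, points are surrounded by barriers which are shown to block large holes in every direction.

Here there is no conditioning, and one event (Lemma \ref{lem:event}) serves for all four dimension bounds. The three processes behind Theorems \ref{thm:inf} and \ref{thm:upper} are replaced by one expectation (Lemma \ref{lem:count}). The barriers are replaced by a monotonicity property (Lemma \ref{lem:mono}), which makes the two lower bounds a single argument. From branching process theory we quote only the survival criterion.

Section \ref{sec:prel} fixes notation and proves two standard facts. Section \ref{sec:proofs} contains the argument. Section \ref{sec:gen} treats inhomogeneous percolation, and Section \ref{sec:rem} records what else the proofs give.

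\section{Preliminaries}\label{sec:prel}

\subsection{Words and cubes}

Label the first level cubes by an alphabet $\Lambda$ of $M^d$ letters. A word $u\in\Lambda^n$, of length $|u|=n$, labels in the usual way a cube $Q_u=h_u([0,1]^d)$, where $h_u$ is a homothety of ratio $M^{-n}$ and $h_{uv}=h_u\circ h_v$. An \emph{address} of a point $x$ is an infinite word such that $x\in Q_u$ for each of its prefixes $u$.

Attach to the nonempty words independent \emph{coins} $\omega_u\in\{0,1\}$ with $\PP(\omega_u=1)=p$. A finite or infinite word is \emph{retained} if all its nonempty finite prefixes (including the word itself, if finite) have coin $1$. Thus
\begin{equation}\label{eq:mean}
\sum_{v\in\Lambda^n}\PP(v\text{ is retained})=M^{sn}.
\end{equation}
By K\"onig's lemma, $E=E(\omega)$ is the set of points that have a retained address.

The coins \emph{below} $u$ are the $\omega_{uv}$ with $v$ nonempty. They form a configuration $\omega^u=(\omega_{uv})_v$ with the same law as $\omega$. An event \emph{does not look below} $u$ if it is determined by the remaining coins. If $u$ is retained, then $h_u(E(\omega^u))\subset E$, and these two sets agree in $\interior Q_u$. If $u$ is not retained, then $E$ misses $\interior Q_u$.

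\begin{remark}
We take $\PP$ to be complete, which makes all events in this paper measurable. Indeed, a closed ball missing $E$ misses some $E_n$, so $\por(E(\omega),x,r)$ is lower semicontinuous in $(\omega,x)$. It is continuous in $r$ by Lemma \ref{lem:mono}, so both porosities are Borel functions on the closed set $\{(\omega,x):x\in E(\omega)\}$. For a Borel subset $\Gamma$ with sections $\Gamma_\omega$, and $t\ge0$, the sets $\{\Gamma_\omega\ne\varnothing\}$ and $\{\dimh\Gamma_\omega>t\}$ are projections of Borel sets, hence measurable. For the second, use Frostman's lemma and project the pairs $(\omega,\nu)$ in which $\nu$ is a probability measure with $\nu(\Gamma_\omega)=1$ and finite $t'$-energy for some rational $t'>t$.
\end{remark}

\subsection{Two standard facts}

The first is a form of the zero-one law for Galton--Watson trees; compare \cite[Chapter 5]{LP} and \cite[Section 4]{DayanMicro}.

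\begin{lemma}\label{lem:01}
If $\PP(C)>0$, then a.s.\ on non-extinction there is a retained word $u$ with $\omega^u\in C$.
\end{lemma}

\begin{proof}
Let $H$ be the event that such a word exists, and let $\mathcal F_n$ be generated by the coins $\omega_u$ with $|u|\le n$. Testing the first retained word of length $n$ shows that $\PP(H\mid\mathcal F_n)\ge\PP(C)$ on $\{E_n\neq\varnothing\}$. By martingale convergence, $\PP(H\mid\mathcal F_n)\to\mathbf 1_H$ a.s. Hence $\mathbf 1_H>0$ a.s.\ on non-extinction.
\end{proof}

The second is the lower bound in Hawkes' formula. For completeness we include the well-known proof by percolation, which goes back to \cite{Hawkes,Lyons}. It uses the \emph{survival criterion}: a Galton--Watson process whose mean number of offspring exceeds $1$ survives with positive probability \cite[Section 5.1]{LP}. We write $W^*$ for the set of finite concatenations of words from $W$, including the empty one.

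\begin{lemma}\label{lem:GW}
Let $W\subset\Lambda^L$, and let $X_u$, $u\in W^*$, be i.i.d.\ random subsets of $W$. Let $G$ be the set of points with an address $z_1z_2\cdots$ such that $z_j\in X_{z_1\cdots z_{j-1}}$ for all $j\ge1$. If $t>0$ and $\EE(\#X_u)>M^{tL}$, then $\dimh G\ge t$ with positive probability.
\end{lemma}

\begin{proof}
Using new independent coins, with law $\PP'$, keep each element of each $X_u$ with probability $M^{-tL}$. The kept elements define a set $G'\subset G$. By the survival criterion and Fubini's theorem, the realizations of $(X_u)$ for which $\kappa=\PP'(G'\ne\varnothing)>0$ have positive probability. Fix one of them.

A ball $U$ with $M^{-(j+1)L}<\diam U\le M^{-jL}$ meets at most $3^d$ cubes of level $jL$, so
\[
\PP'(G'\cap U\ne\varnothing)\le3^dM^{-tjL}\le3^dM^{tL}(\diam U)^t.
\]
Every cover of $G$ by small balls $U_i$ therefore satisfies $3^dM^{tL}\sum_i(\diam U_i)^t\ge\kappa$.
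\end{proof}

\section{Proofs of Theorems \ref{thm:inf}--\ref{thm:const}}\label{sec:proofs}

\subsection{Outline of the method}

Delete one cube, let $E$ be very dense around it, and stand just outside the deleted cube. At one scale no sizeable hole is visible. At a larger scale the deleted cube gives porosity almost $\frac12$. The points in Theorem \ref{thm:upper} can be in this position only finitely often, and avoiding it costs dimension. Points that are in this position periodically have both porosities bounded away from $0$ and $\frac12$, and a long period costs little dimension. This gives Theorem \ref{thm:lower}.

Several ingredients have precedents. The independence of disjoint layers along an address, used in Lemma \ref{lem:count}, is familiar from the Peyri\`ere measure \cite{KP} and is applied to mean porosity in \cite{BJ}. Forbidding or prescribing a local picture is the strategy of \cite{CORS}, where cubes touching a hole appear in Section 4.2. From the proof of Theorem 4 there we also take the device of prescribing the picture only after many unconstrained steps. Related subsets of nearly full dimension are constructed by Dayan \cite{DayanDio}. Lemma \ref{lem:mono} is elementary and may well be folklore.

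\subsection{Preparations}

The first lemma passes from a geometric sequence of scales to all scales.

\begin{lemma}\label{lem:mono}
Let $x\in K\subset\R^d$ and $g(r)=r\por(K,x,r)$. Then $g(r)$ and $r/2-g(r)$ are both nondecreasing. Consequently, if $r_j=r_0\gamma^j$ with $r_0>0$ and $0<\gamma<1$, then
\begin{align*}
\por(K,x,r_j)\ge\tfrac14\text{ for all }j\quad&\Longrightarrow\quad\lpor(K,x)\ge\tfrac\gamma4,\\
\por(K,x,r_j)\le\tfrac14\text{ for all }j\quad&\Longrightarrow\quad\upor(K,x)\le\tfrac12-\tfrac\gamma4.
\end{align*}
\end{lemma}

\begin{proof}
Clearly $g$ is nondecreasing. Let $r<R$ and $\tau=(R-r)/2$. Suppose that $B(y,\rho)\subset B(x,R)\setminus K$ with $\rho>\tau$, so that $\rho<|y-x|\le R-\rho$. Move the centre a distance $\tau$ towards $x$ and reduce the radius by $\tau$. The new ball lies in the old one, and its points are within distance $|y-x|+\rho-2\tau\le r$ of $x$. Thus $g(r)\ge g(R)-\tau$, which says that $r/2-g(r)$ is nondecreasing.

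Now let $f$ be either of the two functions. If $f(r_j)\ge r_j/4$ for all $j$, then $f(r)/r\ge f(r_{j+1})/r_j\ge\gamma/4$ whenever $r_{j+1}\le r\le r_j$.
\end{proof}

Next we define the event described in the outline.

\begin{lemma}\label{lem:event}
Let $0<\eps<\frac12$. There are radii $r,R>0$, a word $w$ of some length $N\ge1$, and an event $A\subset\{w\text{ is retained}\}$ with the following properties. The event $A$ has positive probability and does not look below $w$. If $u$ is retained, $\omega^u\in A$ and $x\in E\cap Q_{uw}$, then
\begin{equation}\label{eq:two}
\por(E,x,rM^{-|u|})\le\eps,\qquad\por(E,x,RM^{-|u|})\ge\tfrac12-\eps .
\end{equation}
\end{lemma}

\begin{proof}
Fix a letter $a$, and let $B(y,\rho)$ be the ball inscribed in $Q_a$. It touches $\partial Q_a$ at some point of $(0,1)^d$, so we can choose a ball
\[
B(z,2r)\subset\bigl([0,1]^d\cap B(y,(1+\eps)\rho)\bigr)\setminus Q_a .
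\]
Put $R=(2+\eps)\rho$. Take $N$ with $\sqrt d\,M^{-N}\le\eps r$, and let $S$ be the set of words of length $N$ that do not begin with $a$. The cubes $Q_v$, $v\in S$, cover $B(z,2r)$. Choose $w\in S$ with $z\in Q_w$, and let $A$ be the event that
\begin{itemize}
\item $\omega_a=0$ and all words in $S$ are retained;
\item $E(\omega^v)\ne\varnothing$ for every $v\in S\setminus\{w\}$.
\end{itemize}
This is a finite intersection of independent events of positive probability, none of which looks below $w$.

Given $u$ and $x$ as in the statement, put $K=h_u^{-1}(E)$ and $\xi=h_u^{-1}(x)\in K\cap Q_w$. Then $K$ meets $Q_v$ for every $v\in S$. So every point of $B(\xi,r)\subset B(z,2r)$ is within $\eps r$ of $K$, and $\por(K,\xi,r)\le\eps$. On the other hand, $K$ misses the interior of $B(y,\rho)\subset B(\xi,R)$, so $\por(K,\xi,R)\ge1/(2+\eps)\ge\frac12-\eps$.
\end{proof}

The last lemma is the first moment count. In it, the events $A_v$ may depend on one another in any way.

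\begin{lemma}\label{lem:count}
Let $N\ge1$. For each $v\in\Lambda^N$ let $A_v$ be an event that does not look below $v$, and put $\lambda=\sum_v\PP(A_v)$. Let $F$ be the set of points with an address $v_1v_2\cdots$, $v_k\in\Lambda^N$, such that
\begin{equation}\label{eq:rule}
\omega^{v_1\cdots v_{k-1}}\in A_{v_k}
\end{equation}
for all large $k$. If $t\ge0$ and $\lambda<M^{tN}$, then a.s.\ $\dimh F\le t$. If $\lambda<1$, then a.s.\ $F=\varnothing$.
\end{lemma}

\begin{proof}
Write $F=\bigcup_jF_j$, where in $F_j$ we require \eqref{eq:rule} for all $k>j$. Fix $j$, and for $n>j$ let $Z_n$ count the words $v_1\cdots v_n$ that satisfy \eqref{eq:rule} for $j<k\le n$. For a fixed word, the $k$th condition involves only coins that are below $v_1\cdots v_{k-1}$ but not below $v_1\cdots v_k$. The conditions are therefore independent, and
\[
\EE(Z_n)=\sum_{v_1,\dots,v_n}\ \prod_{k=j+1}^n\PP(A_{v_k})=M^{djN}\lambda^{n-j}.
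\]
If $\lambda<M^{tN}$, then $\sum_nZ_nM^{-tnN}$ has finite mean, so a.s.\ $Z_nM^{-tnN}\to0$. Since $F_j$ is covered by $Z_n$ cubes of side $M^{-nN}$, we get $\dimh F_j\le t$. If $\lambda<1$, the choice $t=0$ shows that $Z_n=0$ for large $n$.
\end{proof}

We now prove the theorems in turn.

\begin{restated}
A.s.\ on non-extinction, $\inf_{x\in E}\upor(E,x)$ equals a constant $c=c(d,M,p)>0$.
\end{restated}

\begin{proof}
In Lemma \ref{lem:count}, let every $A_v$ be the event that all words of length $N$ are retained. Fix $N$ so large that $\lambda\le M^{dN}p^{M^{dN}}<1$. Then a.s.\ every address of every $x\in E$ has infinitely many prefixes $u$ for which some $uv$, $v\in\Lambda^N$, is not retained. For such $u$ we have $\interior Q_{uv}\subset B(x,\sqrt d\,M^{-|u|})\setminus E$. Hence $I(\omega)=\inf_{x\in E}\upor(E,x)$, with $\inf\varnothing=\infty$, has essential infimum $c\ge M^{-N}/(2\sqrt d)$.

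Let $c'>c$. By Lemma \ref{lem:01}, a.s.\ on non-extinction some retained $u$ has $I(\omega^u)<c'$. Enlarging a set cannot increase its porosity, so $I(\omega)\le I(\omega^u)<c'$. Let $c'$ decrease to $c$ along a sequence.
\end{proof}

\begin{restated}
Given $\eps>0$, one can find $\delta=\delta(d,M,p,\eps)>0$ so that a.s.
\[
\dimh\{x\in E:\upor(E,x)<\tfrac12-\eps\ \text{ or }\ \lpor(E,x)>\eps\}<s-\delta .
\]
\end{restated}

\begin{proof}
We may assume that $\eps<\frac12$. Take $N$, $w$ and $A$ from Lemma \ref{lem:event}, and put
\[
A_w=\{w\text{ is retained}\}\setminus A,\qquad A_v=\{v\text{ is retained}\}\quad\text{for }v\in\Lambda^N\setminus\{w\}.
\]
By \eqref{eq:mean}, $\lambda=M^{sN}-\PP(A)$, so $\lambda<M^{tN}$ for some $0<t<s$.

Let $v_1v_2\cdots$ be a retained address of $x\in E$. Condition \eqref{eq:rule} can fail at $k$ only if $v_k=w$ and $\omega^u\in A$ for $u=v_1\cdots v_{k-1}$, and then \eqref{eq:two} holds. If $x\notin F$, this happens infinitely often, so $\lpor(E,x)\le\eps$ and $\upor(E,x)\ge\frac12-\eps$. The set in the theorem is therefore contained in $F$, and Lemma \ref{lem:count} gives the claim with $\delta=(s-t)/2$.
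\end{proof}

\begin{restated}
Given $0<t<s$, one can find $\eps_0=\eps_0(d,M,p,t)>0$ so that a.s.\ on non-extinction
\[
\dimh\{x\in E:\eps_0\le\lpor(E,x)\le\upor(E,x)\le\tfrac12-\eps_0\}\ge t .
\]
\end{restated}

\begin{proof}
Take $N$, $w$ and $A$ from Lemma \ref{lem:event} with $\eps=\frac14$. Since $t<s$, there is $k\ge1$ with $M^{sk}\PP(A)>M^{t(k+N)}$. Put $L=k+N$ and $W=\{vw:v\in\Lambda^k\}$, and for $u\in W^*$ let
\[
X_u=\{vw\in W: v\text{ is retained in }\omega^u\text{ and }\omega^{uv}\in A\}.
\]
As $A$ does not look below $w$, the set $X_u$ involves only coins that are below $u$ but not below any $uz$ with $z\in W$. These families of coins are disjoint, so the $X_u$ are i.i.d. By \eqref{eq:mean}, $\EE(\#X_u)=M^{sk}\PP(A)>M^{tL}$. Let $G=G(\omega)$ be the set in Lemma \ref{lem:GW}. By that lemma and Lemma \ref{lem:01}, a.s.\ on non-extinction some retained word $u$ has $\dimh G(\omega^u)\ge t$.

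Each $x\in h_u(G(\omega^u))$ has a retained address $uv_1wv_2w\cdots$ whose prefixes $u_j=uv_1w\cdots v_{j-1}wv_j$ satisfy $\omega^{u_j}\in A$. In particular $x\in E\cap Q_{u_jw}$, and \eqref{eq:two} gives
\[
\por(E,x,rM^{-|u_j|})\le\tfrac14\le\por(E,x,RM^{-|u_j|})\qquad\text{for all }j\ge1.
\]
Both sequences of radii are geometric with ratio $M^{-L}$. By Lemma \ref{lem:mono}, $x$ belongs to the set in the theorem with $\eps_0=M^{-L}/4$.
\end{proof}

\begin{restated}
Let $0\le\alpha\le\frac12$. The Hausdorff dimensions of $\{x\in E:\upor(E,x)\le\alpha\}$ and $\{x\in E:\lpor(E,x)\ge\alpha\}$ are a.s.\ constant on non-extinction.
\end{restated}

\begin{proof}
Let $D(\omega)$ be either dimension, let $\beta$ be its essential supremum, and let $t<\beta$. Choose $b\in\Lambda^2$ with $Q_b\subset(0,1)^d$. Let $C$ be the event that $b$ is the only retained word of length $2$ and $D(\omega^b)>t$. Then $\PP(C)>0$, so by Lemma \ref{lem:01}, a.s.\ on non-extinction some retained $u$ has $\omega^u\in C$. For this $u$,
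\[
E\cap\interior Q_u=h_{ub}(E(\omega^{ub})).
\]
Upper and lower porosity are local and invariant under homotheties, so $D(\omega)\ge D(\omega^{ub})>t$. Let $t$ increase to $\beta$ along a sequence.
\end{proof}

\section{Generalizations}\label{sec:gen}

In inhomogeneous fractal percolation, the coin of a word ending in the letter $a$ equals $1$ with probability $p_a$. Suppose that $0<p_a\le1$ for every $a$, that not all $p_a$ equal $1$, and that $M^s:=\sum_ap_a>1$. Then $\omega^u$ still has the law of $\omega$, and \eqref{eq:mean} still holds. Theorems \ref{thm:inf}--\ref{thm:lower} follow after two changes. In Lemma \ref{lem:event}, delete a letter $a$ with $p_a<1$. In the proof of Theorem \ref{thm:inf}, replace $p^{M^{dN}}$ by $p_a^{M^{d(N-1)}}$ for this letter. If all $p_a<1$, the proof of Theorem \ref{thm:const} applies as well.

Section 4 of \cite{CORS} also discusses vanishing $p_a$, and models in which the positions of the retained cubes are dependent. We do not treat those extensions.

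\section{Further remarks}\label{sec:rem}

\emph{a)} The proof of Lemma \ref{lem:count} bounds the upper box dimension of each $F_j$. Hence Theorem \ref{thm:upper} also holds for packing dimension, as was noted in \cite{CORS}.

\emph{b)} In the proof of Theorem \ref{thm:lower}, $N$ and $A$ do not depend on $t$, and the condition on $k$ reads $t<s-(sN-\log_M\PP(A))/L$. So there is $C_0=C_0(d,M,p)$ such that for small $\eps$, a.s.\ on non-extinction,
\[
\dimh\{x\in E:\eps\le\lpor(E,x)\le\upor(E,x)\le\tfrac12-\eps\}\ge s-\frac{C_0}{\log(1/\eps)}.
\]
In particular, the points at which neither porosity takes an extreme value form a set of full dimension $s$. We do not claim that this rate is sharp.

\end{document}
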